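\documentclass[11pt]{article}
\usepackage[totalwidth=16cm,totalheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}(\Gamma)}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}

\title{Fuchsian convex bodies: a short proof of the reversed inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Fuchsian convex body is a convex subset of the future cone of Minkowski space, invariant under a
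cocompact group of linear isometries. Fillastre proved that the covolume of such bodies is convex, and
that reversed Alexandrov--Fenchel and Brunn--Minkowski inequalities hold.

We give a short self-contained proof of these results, equality cases included. Convexity is checked on
each ray from the origin. The Alexandrov--Fenchel inequality comes from one integration by parts, and
its equality cases from strict convexity.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Fil13}, F.~Fillastre developed a Brunn--Minkowski theory in the Minkowski space of dimension
$d+1$. Its objects are the convex subsets of the future cone that are invariant under a cocompact group
$\Gamma$. The role of the volume is played by the \emph{covolume}, the volume modulo $\Gamma$ of the
complement in the cone. His main result is the convexity of the covolume \cite[Theorem~5.3]{Fil13},
together with the reversed Alexandrov--Fenchel, Minkowski and Brunn--Minkowski inequalities
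\cite[Theorem~5.5]{Fil13}. The aim of this note is to prove all of this by elementary means, see
Theorems~\ref{thm:convex} and~\ref{thm:general}.

The original proof of convexity computes the Hessian of the covolume of polyhedra, and then approximates
general bodies by simple strongly isomorphic polyhedra. The mixed inequality and its equality cases need
a continuity method, carried out twice. For smooth bodies it rests on Alexandrov's inequality for mixed
discriminants and on perturbation theory for elliptic operators. For polyhedra it rests on the Euclidean
Alexandrov--Fenchel inequality with its equality case.

Convexity has since received easier proofs. Bonsante and Fillastre \cite{BF17} apply Fubini's theorem in
a convex fundamental domain, and allow groups with translation parts; see also \cite{Fil17}. Strict
convexity for groups dividing an arbitrary convex cone is in \cite{Abl26,Fox26}. Without a group, the
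reversed Brunn--Minkowski inequality is obtained ray by ray by Milman and Rotem \cite{MR14}, and with
radial sums in \cite{WXZZ24}; another proof is in \cite{Sch18}. Convexity yields the
Alexandrov--Fenchel inequality when its $d-1$ reference bodies coincide, which settles $d\leq 2$ (for
$d=2$ see also \cite{FI17}). For arbitrary reference bodies we know no proof in the Fuchsian setting
besides the original one. The analogue without a group is deduced from the Euclidean
Alexandrov--Fenchel inequality in \cite{KT14}, and from pluripotential theory in \cite{KR18}.

Our proof rests on two facts. The first is that the radial function is subadditive,
$\rho_{K+L}\leq\rho_K+\rho_L$, which gives strict convexity at once. This is the argument of
\cite{MR14,WXZZ24} moved to the quotient, and we claim no novelty for it. The simplification offered
here concerns the complete theorem and comes from the second fact. For smooth bodies,
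$$(d+1)\covol(f,f,K_3,\ldots,K_{d+1})=\int_{\Hy^d/\Gamma}\big(T(\nabla f,\nabla f)+f^2\tr T\big),$$
where $T$ is a non-negative quadratic form. This one identity gives both the existence of mixed
covolumes and the reversed Alexandrov--Fenchel inequality. The equality cases then follow from the first
fact, for smooth bodies and polyhedra together. We use no continuity method, no spectral theory, no
polyhedral approximation and no inequality of Alexandrov--Fenchel type. No result of \cite{Fil13} is
used.

The integration by parts is of a classical kind \cite{Che59,CY76,OS83}. On the sphere the two terms
above have opposite signs, and this is where the difficulty of the Euclidean theory lies. The cases
$d=1$ and $K_3=\cdots=K_{d+1}=\{x\in\F\mid x\cdot x\geq1\}$ of the identity are essentially in
\cite[Section~3.2]{Fil13}. Integrating by parts in order to apply Cauchy--Schwarz is also a familiar
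device for the complex Monge--Amp\`ere operator \cite{Ceg04}.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:conv} the convexity. Smooth bodies
are treated in Section~\ref{sec:smooth}, and general ones in Section~\ref{sec:gen}.

\section{Definitions}\label{sec:def}

\subsection{Fuchsian convex bodies}

Let $d\geq1$. To work with positive quantities, we use on $\R^{d+1}$ the opposite of the bilinear form
of \cite{Fil13}:
$$x\cdot y=x_{d+1}y_{d+1}-x_1y_1-\cdots-x_dy_d.$$
The future cone is $\F=\{x\cdot x>0,\ x_{d+1}>0\}$. The hyperbolic space is
$\Hy^d=\{x\in\F\mid x\cdot x=1\}$, with the metric $\langle v,w\rangle=-v\cdot w$, so that
$\xi\cdot\eta=\cosh\dist(\xi,\eta)$. Recall that $x\in\overline\F$ if and only if $x\cdot\eta\geq0$ for
all $\eta\in\F$. In this case $x\cdot\eta\geq c|x|$, where $|x|$ is the Euclidean norm and $c>0$ can be
chosen locally uniformly in $\eta\in\F$.

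We fix a group $\Gamma$ of linear isometries preserving $\F$ such that $M=\Hy^d/\Gamma$ is a compact
hyperbolic manifold. Passing to the subgroup of elements of determinant $1$ multiplies all covolumes by
the same factor. So we assume that $M$ is oriented, with volume form
$\sigma(v_1,\ldots,v_d)=\det(\eta,v_1,\ldots,v_d)$ at $\eta$. Functions on $M$ are identified with
invariant functions on $\Hy^d$.

\begin{definition}
A \emph{$\Gamma$-convex body} is a non-empty, convex, $\Gamma$-invariant set $K\subsetneq\F$ which is
closed in $\F$. The set of these bodies is denoted by $\K$.
\end{definition}

\begin{lemma}\label{lem:radial}
If $K\in\K$, then $K+\overline\F\subset K$, and there is a positive continuous function $\rho_K$ on $M$,
the \emph{radial function}, such that
$$K=\{r\xi\mid \xi\in\Hy^d,\ r\geq\rho_K(\xi)\}.$$
In particular $K$ is closed in $\R^{d+1}$.
\end{lemma}

\begin{proof}
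Let $x\in K$ and $v\in\partial\F\setminus\{0\}$. Every point of $\Hy^d$ is within a bounded distance of
the orbit of $x/\sqrt{x\cdot x}$, so a sequence in this orbit tends to the ideal point given by $v$.
This means that $\gamma_nx/t_n\to v$ for some $\gamma_n\in\Gamma$ and $t_n\to+\infty$. The points
$(1-1/t_n)x+\gamma_nx/t_n$ of $K$ tend to $x+v\in\F$, hence $x+v\in K$. As every vector of
$\overline\F$ is a sum of two vectors of $\partial\F$, we get $K+\overline\F\subset K$.

For $\xi\in\Hy^d$ and large $r$ we have $r\xi-x\in\F$, so $\rho_K(\xi)=\inf\{r\mid r\xi\in K\}$ is
finite, and $r\xi\in K$ for all $r>\rho_K(\xi)$. If $\delta=\dist(\xi,\xi')$, then
$e^\delta\xi'-\xi\in\partial\F$, hence $\rho_K(\xi')\leq e^\delta\rho_K(\xi)$. So either
$\rho_K\equiv0$, which would give $K=\F$, or $\rho_K$ is positive and continuous. It is invariant, hence
bounded below by a positive constant, and the last assertion follows.
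\end{proof}

\subsection{Minkowski sum and covolume}

If $K,L\in\K$ and $\lambda>0$, then $\lambda K$ and $K+L$ belong to $\K$. Indeed $K+L$ is convex,
invariant and contained in $K$. It is closed because two sequences in $\overline\F$ with bounded sum are
bounded. We call $K$ and $\lambda K$ \emph{homothetic}.

The \emph{covolume} of $K$ is the Lebesgue measure of $(\F\setminus K)/\Gamma$. In the coordinates
$x=r\xi$ the Lebesgue measure is $r^d\,\dd r\,\sigma$, so
\begin{equation}\label{eq:polar}
\covol(K)=\frac1{d+1}\int_M\rho_K^{\,d+1}\,\sigma .
\end{equation}

\section{Convexity of the covolume}\label{sec:conv}

\begin{theorem}\label{thm:convex}
Let $K,L\in\K$, $0<t<1$ and $K_t=(1-t)K+tL$. Then\footnote{In the arXiv version of
\cite[Theorem~5.3]{Fil13} the two weights on the right of \eqref{eq:convex} are interchanged by a
misprint.}
\begin{align}
\covol(K_t)&\leq(1-t)\covol(K)+t\covol(L),\label{eq:convex}\\
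\covol(K_t)^{\frac1{d+1}}&\leq(1-t)\covol(K)^{\frac1{d+1}}+t\covol(L)^{\frac1{d+1}}.\label{eq:BM}
\end{align}
Equality holds in \eqref{eq:convex} if and only if $K=L$, and in \eqref{eq:BM} if and only if $K$ and
$L$ are homothetic.
\end{theorem}

\begin{proof}
The point $(1-t)\rho_K(\xi)\xi+t\rho_L(\xi)\xi$ belongs to $K_t$, so
$$\rho_{K_t}\leq(1-t)\rho_K+t\rho_L .$$
Insert this in \eqref{eq:polar}. The strict convexity of $r\mapsto r^{d+1}$ gives \eqref{eq:convex}, and
equality forces $\rho_K=\rho_L$. The triangle inequality in $L^{d+1}(M)$ gives \eqref{eq:BM}, and
equality forces $\rho_K/\rho_L$ to be constant. The converses are clear.
\end{proof}

\section{Smooth case}\label{sec:smooth}

\subsection{Support functions}

For $K\in\K$ and $\eta\in\F$ let
$$U_K(\eta)=\min_{x\in K}x\cdot\eta .$$
The minimum exists and is positive, because $x\cdot\eta\geq c|x|$ on the closed set $K$. The restriction
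$u_K$ of $U_K$ to $\Hy^d$ is the \emph{support function} of $K$ (it is the opposite of the one in
\cite{Fil13}). Clearly $u_{K+L}=u_K+u_L$ and $u_{\lambda K}=\lambda u_K$.

\begin{lemma}\label{lem:support}
The map $K\mapsto U_K$ is a bijection from $\K$ onto the set of positive, concave, $1$-homogeneous,
$\Gamma$-invariant functions on $\F$. Its inverse is
$$U\mapsto K_U=\{x\in\R^{d+1}\mid x\cdot\eta\geq U(\eta)\ \ \forall\eta\in\F\}.$$
\end{lemma}

\begin{proof}
The function $U_K$ has the listed properties. If $y\notin K$, the separation theorem gives
$\eta\in\R^{d+1}$ with $y\cdot\eta<\inf_{x\in K}x\cdot\eta$. As $K+\F\subset K$, we have
$\eta\in\overline\F$. Adding to $\eta$ a small vector of $\F$ does not decrease the right-hand side, so
we can take $\eta\in\F$. Hence $K=K_{U_K}$.

Conversely, given $U$, the set $K_U$ is convex, invariant and closed in $\R^{d+1}$. It is contained in
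$\F$, since $\inf_{\Hy^d}U>0$ while $\inf_{\eta\in\Hy^d}x\cdot\eta\leq0$ for $x\notin\F$. For each
$\eta\in\F$, concavity and homogeneity provide a linear form $\zeta\mapsto x\cdot\zeta$ which is
$\geq U$, with equality at $\eta$. Then $x\in K_U$. So $K_U\in\K$, and $U_{K_U}=U$.
\end{proof}

We call $K$ \emph{smooth} if $u_K$ is $C^\infty$. For any $f\in C^\infty(M)$ put
$$X_f(\eta)=f(\eta)\eta-\nabla f(\eta)\in\R^{d+1},\qquad A_f=f\Id-\nabla^2f,$$
where $\nabla$ refers to the hyperbolic metric. The derivative in $\R^{d+1}$ of a tangent vector field
$Y$ in the direction $v$ is $\nabla_vY+\langle v,Y\rangle\eta$. It follows that
\begin{equation}\label{eq:dX}
\dd X_f=A_f .
\end{equation}
Let $\hat f$ be the $1$-homogeneous extension of $f$ to $\F$. Its differential at $\eta\in\Hy^d$ is
$\zeta\mapsto X_f(\eta)\cdot\zeta$, as one checks for $\zeta=\eta$ and for $\zeta$ tangent to $\Hy^d$.
So the Hessian of $\hat f$ is $-\langle A_fv,v\rangle$ on tangent vectors, and by homogeneity $\eta$ is
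in its kernel. Hence
\begin{equation}\label{eq:concave}
\hat f\text{ is concave}\iff A_f\geq0 .
\end{equation}

\begin{lemma}\label{lem:volume}
If $K$ is smooth and $u=u_K$, then
$\displaystyle\covol(K)=\frac1{d+1}\int_Mu\det(A_u)\,\sigma$.
\end{lemma}

\begin{proof}
Write $X=X_u$. If $x\in K$ realizes $U_K(\eta)$, then $\zeta\mapsto x\cdot\zeta-U_K(\zeta)$ has a
minimum at $\eta$, so $x=X(\eta)$. By minimality, $x$ is the first point of $K$ on its ray. Thus
$X=(\rho_K\circ\varphi)\,\varphi$, where $\varphi=X/\sqrt{X\cdot X}$ is a smooth equivariant map from
$\Hy^d$ to itself. For a positive orthonormal frame $(e_i)$, using \eqref{eq:dX},
$$u\det A_u=\det\big(X,\dd X(e_1),\ldots,\dd X(e_d)\big)
=(\rho_K\circ\varphi)^{d+1}\det\big(\varphi,\dd\varphi(e_1),\ldots,\dd\varphi(e_d)\big).$$
In other words $u\det(A_u)\,\sigma=\varphi^*(\rho_K^{d+1}\sigma)$. The radial projection of
$(1-t)X(\eta)+t\eta$ to $\Hy^d$ is an equivariant homotopy from $\varphi$ to the identity. So $\varphi$
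has degree one on $M$, and \eqref{eq:polar} gives the result.
\end{proof}

\subsection{Mixed covolume}

The \emph{mixed discriminant} of endomorphisms $A_1,\ldots,A_d$ of $T_\eta\Hy^d$ is
$$D(A_1,\ldots,A_d)=\frac1{d!}\sum_{s\in\mathfrak S_d}\operatorname{sgn}(s)
\det(A_1e_{s(1)},\ldots,A_de_{s(d)}).$$
It is symmetric and multilinear, and $D(A,\ldots,A)=\det A$. If $a\otimes b$ denotes
$v\mapsto\langle b,v\rangle a$, then
\begin{equation}\label{eq:rankone}
D(a_1\otimes b_1,\ldots,a_d\otimes b_d)=\frac1{d!}\det(a_1,\ldots,a_d)\det(b_1,\ldots,b_d).
\end{equation}
For $f_1,\ldots,f_{d+1}\in C^\infty(M)$ define
$$V(f_1,\ldots,f_{d+1})=\frac1{d+1}\int_Mf_1\,D(A_{f_2},\ldots,A_{f_{d+1}})\,\sigma,\qquad
T(a,b)=D(a\otimes b,A_{f_3},\ldots,A_{f_{d+1}}).$$
A symmetric endomorphism is a sum of terms $\pm v\otimes v$, with only $+$ signs if it is non-negative.
So \eqref{eq:rankone} shows that $T$ is a symmetric bilinear form, and that $D\geq0$ on non-negative
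symmetric endomorphisms. In particular $T\geq0$ if $A_{f_3},\ldots,A_{f_{d+1}}\geq0$. Note also that
$\tr T=D(\Id,A_{f_3},\ldots,A_{f_{d+1}})$.

\begin{proposition}\label{prop:green}
For all $f,g,f_3,\ldots,f_{d+1}\in C^\infty(M)$,
\begin{equation}\label{eq:green}
(d+1)\,V(f,g,f_3,\ldots,f_{d+1})=\int_M\big(T(\nabla g,\nabla f)+fg\tr T\big)\,\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Extend the determinant to $\R^{d+1}$-valued differential forms by multilinearity and the rule
$\det(a_0\omega_0,\ldots,a_d\omega_d)=\det(a_0,\ldots,a_d)\,\omega_0\wedge\cdots\wedge\omega_d$.
If the $A_i$ are endomorphism fields, seen as $1$-forms with tangent values, then
$\det(\eta,A_1,\ldots,A_d)=d!\,D(A_1,\ldots,A_d)\,\sigma$. The $(d-1)$-form
$$\omega=\det(\eta,\,f\nabla g,\,\dd X_{f_3},\ldots,\dd X_{f_{d+1}})$$
is invariant, so it is defined on $M$. By \eqref{eq:dX},
$$\dd\omega=\det(\dd\eta,\,f\nabla g,\,A_{f_3},\ldots,A_{f_{d+1}})
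+\det(\eta,\,\dd(f\nabla g),\,A_{f_3},\ldots,A_{f_{d+1}}).$$
The first term vanishes, because its $d+1$ entries take values in the $d$-dimensional space
$T_\eta\Hy^d$. In the second term only the tangent part of $\dd(f\nabla g)$ contributes, and this part is
$$\nabla g\otimes\nabla f+f\nabla^2g=\nabla g\otimes\nabla f+fg\Id-fA_g .$$
So $\dd\omega=d!\,\big(T(\nabla g,\nabla f)+fg\tr T-fD(A_g,A_{f_3},\ldots,A_{f_{d+1}})\big)\sigma$, and
$\int_M\dd\omega=0$.
\end{proof}

By definition $V$ is symmetric in its last $d$ entries, and by \eqref{eq:green} in its first two. So $V$
is symmetric. If $u_1,\ldots,u_{d+1}$ are support functions of smooth bodies and $f\in C^\infty(M)$,
then
\begin{align}
V(f,f,u_3,\ldots,u_{d+1})&\geq0,\label{eq:psd}\\
V(u_1,\ldots,u_{d+1})&\geq(\min u_1)\cdots(\min u_{d+1})\,V(1,\ldots,1)>0.\label{eq:pos}
\end{align}
The first line is \eqref{eq:green} together with \eqref{eq:concave}. For the second, $D\geq0$ allows us
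to replace the first entry by its minimum, and by symmetry we can do so with each entry in turn.

\section{General case}\label{sec:gen}

\subsection{Smooth approximation}

We give $\K$ the topology of uniform convergence of support functions. By Lemma~\ref{lem:support},
$\lambda^{-1}u_K\leq u_L\leq\lambda u_K$ implies $\lambda K\subset L\subset\lambda^{-1}K$, and then
$\lambda^{-d-1}\leq\covol(L)/\covol(K)\leq\lambda^{d+1}$. So the covolume is continuous.

The next lemma is known in a stronger form \cite[Appendix]{BF17}. Here an explicit formula suffices.

\begin{lemma}\label{lem:dense}
Smooth bodies are dense in $\K$.
\end{lemma}

\begin{proof}
For $K\in\K$, $p>d+1$ and $\eta\in\F$ let
$$U_p(\eta)=\Big(\int_K(x\cdot\eta)^{-p}\,\dd x\Big)^{-1/p}.$$
Locally in $\eta$, the integrand and each of its derivatives in $\eta$ are $O(|x|^{-p})$, and $K$ stays
away from the origin. So $U_p$ is positive and smooth. It is $1$-homogeneous and invariant. The set
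$\{U_p\geq1\}$ is convex because $s\mapsto s^{-p}$ is convex, hence $U_p$ is concave. By
Lemma~\ref{lem:support} it corresponds to a smooth body.

Now $1/U_p(\eta)$ is the $L^p(K)$ norm of the continuous function $x\mapsto1/(x\cdot\eta)$, and $K$ is
the closure of its interior. As $p\to\infty$, this norm tends to the supremum $1/U_K(\eta)$. A pointwise
convergent sequence of finite concave functions on an open convex set converges uniformly on compact
subsets \cite[Theorem~10.8]{Roc70}. So the convergence is uniform on $M$.
\end{proof}

\subsection{Mixed covolume and reversed inequalities}

Let $E=\{u_K-u_L\mid K,L\in\K\}$ be the vector space spanned by the support functions. As an argument of
a multilinear form, $K$ stands for $u_K$.

\begin{proposition}\label{prop:mixed}
There is a unique symmetric $(d+1)$-linear form $\covol(\cdot,\ldots,\cdot)$ on $E$, the \emph{mixed
covolume}, such that $\covol(K,\ldots,K)=\covol(K)$ for $K\in\K$. For $K_i\in\K$ and $f\in E$,
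$$\covol(K_1,\ldots,K_{d+1})>0,\qquad \covol(f,f,K_3,\ldots,K_{d+1})\geq0 .$$
\end{proposition}

\begin{proof}
Such a form must be given on bodies by the polarization formula
$$\covol(K_1,\ldots,K_{d+1})=\frac1{(d+1)!}\sum_{\emptyset\neq I\subset\{1,\ldots,d+1\}}
(-1)^{d+1-|I|}\covol\Big(\sum_{i\in I}K_i\Big),$$
which we take as a definition. It is continuous and symmetric. On smooth bodies it equals $V$, by
Lemma~\ref{lem:volume} and the symmetry of $V$. By Lemma~\ref{lem:dense} it is therefore additive and
positively homogeneous in each entry, and equal to $\covol$ on the diagonal. So it extends
multilinearly to $E$. Finally \eqref{eq:pos} passes to the limit, and so does \eqref{eq:psd} for
$f=u_K-u_L$, after expanding in the first two entries.
\end{proof}

Write $K\prec K'$ if $u_{K'}-\varepsilon u_K$ is the support function of a $\Gamma$-convex body for
some, hence for every sufficiently small, $\varepsilon>0$. Passing to Minkowski summands is a standard
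step in the study of Euclidean equality cases \cite[Section~7.6]{Sch14}. Here it reduces them to
Theorem~\ref{thm:convex}.

\begin{lemma}\label{lem:kernel}
Suppose that $K\prec K_i$ and $L\prec K_i$ for $3\leq i\leq d+1$, and let $f=u_L-u_K$. If
$\covol(f,f,K_3,\ldots,K_{d+1})=0$, then $K=L$.
\end{lemma}

\begin{proof}
Let $t\in[0,1]$ and $w=u_K+tf$. For small $\varepsilon$, each function
$$u_{K_i}-\varepsilon w=(1-t)(u_{K_i}-\varepsilon u_K)+t(u_{K_i}-\varepsilon u_L)$$
is a support function. Write $u_{K_i}=\varepsilon w+(u_{K_i}-\varepsilon w)$ and expand
$\covol(f,f,K_3,\ldots,K_{d+1})$. All the terms are non-negative by Proposition~\ref{prop:mixed}, so
they all vanish. In particular $\covol(f,f,w,\ldots,w)=0$. Up to the factor $d(d+1)$, this is the second
derivative of $t\mapsto\covol((1-t)K+tL)$. This function is thus affine, and $K=L$ by
Theorem~\ref{thm:convex}.
\end{proof}

Let us recall the two classes for which equality cases are given in \cite{Fil13}. A body is
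$C^\infty_+$ if it is smooth and $A_{u_K}>0$. A body $P$ is a \emph{polyhedron} if it is the
intersection of finitely many $\Gamma$-orbits of half-spaces $\{x\cdot\eta\geq c\}$, with $\eta\in\F$
and $c>0$. A compact subset of $\F$ meets only finitely many of the bounding hyperplanes, and the points
realizing $U_P(\eta)$ stay in a compact subset of $\F$ when $\eta$ does. So $U_P$ is locally the minimum
of finitely many linear forms. Its maximal domains of linearity form a locally finite invariant
subdivision of $\F$, the \emph{normal fan}. Two polyhedra are \emph{strongly isomorphic} if they have
the same normal fan.

\begin{lemma}\label{lem:classes}
If $K$ and $K'$ are both $C^\infty_+$, or are strongly isomorphic polyhedra, then $K\prec K'$.
\end{lemma}

\begin{proof}
For small $\varepsilon$ the function $U=U_{K'}-\varepsilon U_K$ is positive, so by
Lemma~\ref{lem:support} it suffices to check that it is concave. In the first case
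$A_{u_{K'}}-\varepsilon A_{u_K}>0$ for small $\varepsilon$, as $M$ is compact, and \eqref{eq:concave}
applies. In the second case, the slopes of $U_K$ and $U_{K'}$ both drop strictly across each wall of the
common fan, by amounts which are constant along the wall. There are finitely many walls modulo $\Gamma$,
so for small $\varepsilon$ the slope of $U$ also drops across every wall. Hence $U$ is concave on
generic segments, and by continuity on $\F$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $K_1,\ldots,K_{d+1}\in\K$. Besides the reversed Brunn--Minkowski inequality \eqref{eq:BM}, we have
the reversed Alexandrov--Fenchel inequality
\begin{equation}\label{eq:AF}
\covol(K_1,K_2,K_3,\ldots,K_{d+1})^2\leq
\covol(K_1,K_1,K_3,\ldots,K_{d+1})\covol(K_2,K_2,K_3,\ldots,K_{d+1})
\end{equation}
and the second, first and linearized first reversed Minkowski inequalities
\begin{align}
\covol(K_1,K_2,\ldots,K_2)^2&\leq\covol(K_2)\covol(K_1,K_1,K_2,\ldots,K_2),\label{eq:M2}\\
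\covol(K_1,K_2,\ldots,K_2)^{d+1}&\leq\covol(K_2)^d\covol(K_1),\label{eq:M1}\\
(d+1)\covol(K_1,K_2,\ldots,K_2)&\leq d\covol(K_2)+\covol(K_1).\label{eq:Mlin}
\end{align}
If the $K_i$ are all $C^\infty_+$, or are all strongly isomorphic polyhedra, then equality holds in
\eqref{eq:AF} or in \eqref{eq:M2} if and only if $K_1$ and $K_2$ are homothetic. For arbitrary bodies,
equality holds in \eqref{eq:M1} if and only if $K_1$ and $K_2$ are homothetic, and in \eqref{eq:Mlin} if
and only if $K_1=K_2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:mixed}, $Q=\covol(\cdot,\cdot,K_3,\ldots,K_{d+1})$ is positive semidefinite on
$E$, and \eqref{eq:AF} is its Cauchy--Schwarz inequality. Homothetic bodies give equality. Conversely,
equality means that $Q(f,f)=0$ for $f=u_{K_1}-\lambda u_{K_2}$, where
$\lambda=Q(K_1,K_2)/Q(K_2,K_2)>0$. In the two classes of the statement, Lemmas~\ref{lem:kernel}
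and~\ref{lem:classes} give $K_1=\lambda K_2$. Inequality \eqref{eq:M2} is the case
$K_3=\cdots=K_{d+1}=K_2$.

Let $c(t)=\covol((1-t)K_2+tK_1)$ for $t\in[0,1]$. This is a polynomial, and
$$c'(0)=(d+1)\big(\covol(K_1,K_2,\ldots,K_2)-\covol(K_2)\big).$$
By Theorem~\ref{thm:convex}, $c$ and $c^{1/(d+1)}$ are convex. A convex function $\psi$ on $[0,1]$
satisfies $\psi'(0)\leq\psi(1)-\psi(0)$, with equality if and only if it is affine. For
$\psi=c^{1/(d+1)}$ this is \eqref{eq:M1}, and for $\psi=c$ it is \eqref{eq:Mlin}. Their equality cases
are those of Theorem~\ref{thm:convex}.
\end{proof}

\paragraph{Remark on positive definiteness}
In \cite{Fil13} the equality cases are derived from the positive definiteness of
$\covol(\cdot,\cdot,K_3,\ldots,K_{d+1})$ on the span of each of the two classes. This is also recovered:
each class is a convex cone, so every element of its span has the form $u_L-u_K$ with $K$ and $L$ in the
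class, and Lemmas~\ref{lem:kernel} and~\ref{lem:classes} apply. The polyhedra need not be simple.

\end{document}
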